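\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,geometry}
\usepackage{hyperref}
\allowdisplaybreaks
\def\ZZ{\mathbb{Z}}\def\QQ{\mathbb{Q}}\def\RR{\mathbb{R}}\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}\def\TT{\mathbb{T}}\def\FF{\mathbb{F}}
\newcommand{\bp}{\mathbf{p}}\newcommand{\bq}{\mathbf{q}}\newcommand{\bone}{\mathbf{1}}
\newcommand{\bK}{\mathsf{K}}\newcommand{\hK}{\widehat{\mathsf{K}}}
\newcommand{\Or}{\mathsf{O}}\newcommand{\hO}{\widehat{\mathsf{O}}}\newcommand{\sD}{\mathsf{D}}
\newcommand{\cA}{\mathcal{A}}\newcommand{\cD}{\mathcal{D}}\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}\newcommand{\cO}{\mathcal{O}}\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}\newcommand{\cI}{\mathcal{I}}
\newcommand{\fk}{\mathfrak{k}}\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fP}{\mathfrak{P}}\newcommand{\fX}{\mathfrak{X}}
\newcommand{\vir}{\mathrm{vir}}\newcommand{\tors}{\mathrm{tors}}\newcommand{\pt}{\mathrm{pt}}
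\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ell}{Ell}
\DeclareMathOperator{\Stab}{Stab}\DeclareMathOperator{\Attr}{Attr}
\DeclareMathOperator{\ev}{ev}\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\rk}{rk}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{3d Mirror Symmetry of Hypertoric Deligne--Mumford Stacks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Smirnov and Zhou proved that the $K$-theoretic vertex functions of a mirror pair of smooth hypertoric varieties are related by the elliptic stable envelope, and asked what happens for hypertoric Deligne--Mumford stacks. We prove 3d mirror symmetry for all such stacks and all descendent insertions. The weights are arbitrary, and the gauge group may be disconnected or act with a finite kernel. The transition matrix is unique. It is built from an orbifold elliptic stable envelope, which we construct, and a finite Fourier transform, which exchanges twisted sectors with representations of stabilizers. We also present the $q$-difference modules of both sides, compute their rank, and identify them.
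\end{abstract}

\maketitle
\setlength{\parskip}{1ex}
\tableofcontents

\section{Introduction}

\subsection{Motivation and background in physics}

A complex reductive group $G$ with a representation $\mathbf N$ determines a 3d $\mathcal N=4$ gauge theory. Its Higgs branch is the symplectic reduction of $T^*\mathbf N$ by $G$. According to 3d mirror symmetry \cite{IS}, many such theories come in equivalent pairs, where the masses of one theory are the FI parameters of the other. The duality is also expected to take Wilson lines to vortex lines \cite{AG}.

For abelian $G$, Kapustin--Strassler \cite{KS} explained the duality as a Fourier transform, applied to one matter field at a time. Nothing in this picture asks the Higgs branch to be a smooth variety. For general charges it is a Deligne--Mumford (DM) stack.

\subsection{Vertex functions, stable envelopes, and orbifolds}

Okounkov's \emph{vertex function} \cite{Oko} counts quasimaps from $\PP^1$ to a Higgs branch $X$ in equivariant $K$-theory. It depends on K\"ahler parameters $z$, equivariant parameters $a,\hbar$, and the weight $q$ of the rotation of $\PP^1$. Aganagic--Okounkov \cite{AO} conjectured that the elliptic stable envelope transforms it into the vertex function of the mirror $X'$.

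Smirnov--Zhou \cite{SZ} proved this for smooth hypertoric varieties, without descendents. It was then proved for cotangent bundles of full flag varieties by Dinkins \cite{Din}, and for bow varieties of finite type A by Botta--Dinkins \cite{BD}. The modules generated by descendent vertex functions are studied in \cite{Zho,DKK}, and a toric analogue with level structures in \cite{RWZ}.

Smoothness is a strong condition on a hypertoric variety. It forces all maximal minors of the weight matrix to be $0$ or $\pm1$, which already excludes $T^*\PP(1,2)$. At the end of \cite[Section 6]{SZ}, the authors ask how their results generalize to the hypertoric DM stacks of Jiang--Tseng \cite{JT}. The closest work on orbifolds that we know is by Aleshkin--Liu \cite{AL}. For the gauge group $\CC^*$, they match twisted sectors with torsion points in elliptic cohomology, and prove integral and wall-crossing formulas in the spirit of \cite{Oko2}. Those formulas compare two phases of one theory. Here we compare a theory with its mirror, for every abelian gauge group.

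\subsection{3d mirror symmetry for hypertoric stacks}

Let $\bK$ be any diagonalizable group, with character group $M$, acting diagonally on $\CC^n$ with finite kernel. For a generic stability condition, the reduction $X$ of $T^*\CC^n$ is a smooth DM stack. (If the kernel is infinite, so is every stabilizer.) The mirror $X'$ is defined by Gale duality, and its gauge group $\bK'$ has character group $M'$. The parameters are identified by
\begin{equation}\label{kappa}
a_i'=z_i^{-1},\qquad z_i'=\hbar a_i,\qquad \hbar'=q/\hbar .
\end{equation}
This is the identification $\kappa_{\mathrm{vtx}}$ of \cite{SZ}; see Remark \ref{conventions}.

A torus fixed point $\bp$ of $X$ has a finite stabilizer $\Gamma_\bp$. The vertex function is a $K$-theory class on the inertia stack, so its restriction to $\bp$ has $|\Gamma_\bp|^2$ components. We index them by a set $\Or_\bp$, and put
\[
N:=\sum_\bp|\Gamma_\bp|^2 .
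\]
At $0\in\PP^1$ we allow a \emph{line operator} $\tau_{w,v}$, consisting of a descendent $w\in M$ and a vortex of type $v\in M'$. Its Fourier transform is the line operator $\widehat{\tau}_{w,v}:=\tau'_{v,-w}$ of $X'$. The trivial insertion $\bone=\tau_{0,0}$ goes to the trivial insertion.

Let $\phi(x)=\prod_{l\ge0}(1-q^lx)$ and $\vartheta(x)=\phi(qx)\phi(x^{-1})$. Let $x_i$, $x_i'$ be the tautological classes of $X$, $X'$. The \emph{duality interface} is $\fm=\epsilon\cdot\prod_i\vartheta(x_ix_i')$, where $\epsilon$ is an explicit bicharacter (Section \ref{sec-interface}). For $P\in\Or_\bp$ and $Q\in\Or_{\bq'}$, where $\bq'$ is a fixed point of $X'$, put
\begin{equation}\label{P}
\fP_{Q,P}:=\frac{\fm(P,Q)}{|\Gamma_\bp|\ \prod_{i\in\bp}\phi(\hbar x_i)\phi(1/x_i)\big|_P\ \prod_{j\in\bq'}\phi(qx_j')\phi(\hbar/x_j')\big|_Q}.
\end{equation}
Here fixed points are labelled by subsets of $\{1,\dots,n\}$, as in \cite{SZ}.

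\begin{Theorem}[Theorem \ref{main}]
Let $X,X'$ be any mirror pair of hypertoric DM stacks. Their vertex functions continue meromorphically to all values of $a,z,\hbar$, and for every line operator $\tau$,
\[
V'^{(\widehat\tau)}=\fP\cdot V^{(\tau)} .
\]
The $N\times N$ matrix $\fP$ is invertible, and it is the only matrix with this property.
\end{Theorem}

The matrix $\fP$ is a normalized stable envelope, in the following sense. The class $\Theta_\bp$ below is the elliptic Euler class of the repelling directions at $\bp$.

\begin{Theorem}[Theorem \ref{stab} and Corollary \ref{stab-dual}]
Elliptic stable envelopes of $X$ exist and are unique. For $P\in\Or_\bp$ and $Q\in\Or_{\bq'}$,
\[
\fm(P,Q)=\Theta_{\bq'}(Q)\sum_{R\in\Or_\bq}\Stab_\sigma(R)|_P\;\epsilon(R,Q)
=\Theta_\bp(P)\sum_{R'\in\Or_{\bp'}}\epsilon(P,R')\,\Stab'_{\sigma'}(R')|_Q .
\]
\end{Theorem}

Up to rescaling rows and columns, $(\epsilon(R,Q))$ is the Fourier matrix of $\Gamma_\bq\times\Gamma_\bq$. This factor is invisible when $X$ is smooth. In that case, with $\tau=\bone$, the two theorems are those of \cite{SZ} up to the normalization of theta functions.

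\begin{Theorem}[Theorem \ref{module} and Proposition \ref{module-dual}]
The vertex functions $V^{(\tau)}$ span a $q$-difference module of dimension exactly $N$ over $\CC(a,z,\hbar)$. Its relations are generated by $n$ explicit operators. The Fourier transform identifies it with the module of $X'$, exchanging K\"ahler and equivariant shifts.
\end{Theorem}

For $T^*\PP(1,2)$ this dimension is $5$, while the equivariant $K$-theory has rank $3$.

The proof in \cite{SZ} relies on the pole cancellation theorem of \cite{AO}. We instead evaluate one contour integral in two ways: by Ramanujan's ${}_1\psi_1$ sum, and by residues. The first evaluation implements the idea of \cite{KS}. Related identities for half-indices appear in \cite{DGP,Oka}. Integrals of this kind represent vertex functions in \cite{AO,Oko2,AL}. The product $\prod_i\vartheta(x_ix_i')$ is due to \cite{SZ}, and uniqueness of stable envelopes is proved by the rigidity argument of \cite{AO}. For connected $\bK$, our series are Jackson integrals in the sense of Aomoto \cite{Aom}, whose $q$-de Rham theory is the model for the count by squares of minors.

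\subsection{Structure of the paper}

Section 2 introduces hypertoric stacks and their mirrors. Section 3 constructs the duality interface and the stable envelopes. In Section 4 we compute the vertex functions and their $q$-difference equations. Mirror symmetry is proved in Section 5. The appendix bounds the rank of the $q$-difference module.

\section{Geometry of hypertoric stacks}

\subsection{Basic construction}

Let $\bK$ be a diagonalizable group of dimension $k$ with character group $M$. Let $\chi:\ZZ^n\to M$ be a homomorphism with finite cokernel, and $\chi_i:=\chi(e_i)$. Let $\TT=(\CC^*)^n\times\CC^*_\hbar$, with coordinates $a_i,\hbar$. The group $\bK\times\TT$ scales the coordinates $u_i$ and $u_i^*$ of a point of $T^*\CC^n$ by $a_i\chi_i$ and $(\hbar a_i\chi_i)^{-1}$. The moment map is $\mu=\sum_iu_iu_i^*\chi_i\in M_\CC$, and we put $\fX=[\mu^{-1}(0)/\bK]$.

For $\bp\subset\{1,\dots,n\}$, denote the complement by $\bp'$. We call $\bp$ a \emph{cobasis} if $(\chi_j)_{j\in\bp'}$ is a basis of $M_\QQ$. In this case $\bK\to(\CC^*)^{\bp'}$ is surjective with finite kernel $\Gamma_\bp$, and each $\theta\in M_\QQ$ has a unique lift $\theta^\bp\in\QQ^{\bp'}\subset\QQ^n$. Fix a \emph{generic} $\theta$, meaning that $\theta^\bp_j\ne0$ for all cobases $\bp$ and all $j\in\bp'$. Put
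\[
\cA_\bp^\pm:=\{j\in\bp'\mid\pm\theta_j^\bp>0\}.
\]

The hypertoric stack $X\subset\fX$ is the semistable locus. It consists of the points for which $\theta$ lies in the cone spanned by the $\bK$-weights of the nonzero coordinates. By Carath\'eodory's theorem, $X$ is covered by the open substacks
\[
U_\bp:=\{u_j\ne0\text{ for }j\in\cA_\bp^+,\ \ u_j^*\ne0\text{ for }j\in\cA_\bp^-\}\cong[T^*\CC^\bp/\Gamma_\bp].
\]
To obtain the isomorphism, scale the nonzero coordinates to $1$ and solve $\mu=0$ for their conjugates. Thus $X$ is a smooth DM stack. Its $\TT$-fixed points are the origins of these charts, again denoted by $\bp$. All the stacks of \cite{JT} arise in this way.

\subsection{Abelian mirror construction}

Embed $\fk:=\Hom(M,\QQ)$ into $\QQ^n$ by $d\mapsto(d(\chi_i))_i$, and let $\Lambda:=\Hom(M,\ZZ)\subset\ZZ^n$. Write $m=m_\parallel+m_\perp$ for the orthogonal decomposition $\QQ^n=\fk\oplus\fk^\perp$. For $w\in M$, define $\bar w\in\fk$ by $d\cdot\bar w=d(w)$ for all $d\in\fk$. Thus $\overline{\chi(m)}=m_\parallel$.

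\begin{Definition}
The \emph{Gale dual} of $(M,\chi)$ is
\[
M':=\{v=(g,\bar v)\in\Hom(M,\QQ/\ZZ)\times\fk^\perp\mid g(\chi_i)\equiv\bar v_i\text{ for all }i\},\qquad\chi'(m):=(-m_\parallel,m_\perp).
\]
We write $\langle w,v\rangle:=g(w)\in\QQ/\ZZ$.
\end{Definition}

This is the Gale dual of \cite{BCS}, computed with the resolution $\QQ\to\QQ/\ZZ$ of $\ZZ$.

\begin{Lemma}\label{gale}
\begin{enumerate}[1)]
\item The sequence $0\to\Lambda\to\ZZ^n\xrightarrow{\chi'}M'\to\Hom(M_\tors,\QQ/\ZZ)\to0$ is exact.
\item The map $w\mapsto(-\langle w,\cdot\rangle,\bar w)$ identifies $(M,\chi)$ with the Gale dual $(M'',\chi'')$ of $(M',\chi')$.
\item $\bp$ is a cobasis for $\chi$ if and only if $\bp'$ is a cobasis for $\chi'$.
\end{enumerate}
\end{Lemma}

\begin{proof}
1) Clearly $\ker\chi'=\Lambda$. If $v=(g,\bar v)$ and $g$ kills $M_\tors$, then $g$ lifts to some $d\in\fk$. Then $m=\bar v-d$ is integral and $v=\chi'(m)$. For an arbitrary $g$, lift $(g(\chi_i))_i$ to $b\in\QQ^n$. The element $(g-b_\parallel,b_\perp)$ of $M'$ agrees with $g$ on $M_\tors$.

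2) By 1), $\chi'$ has finite cokernel and $\Hom(M',\QQ)=\fk^\perp$. The map $v\mapsto\bar v$ is the analogue of $w\mapsto\bar w$, as one checks on the image of $\chi'$. The map $M\to M''$ takes $\chi$ to $\chi''$. An element of its kernel is torsion, hence zero by the surjectivity in 1). Finally $|\coker\chi''|=|M'_\tors|=|\coker\chi|$, by 1) for $M'$ and because $M'_\tors=\Hom(\coker\chi,\QQ/\ZZ)$. So the map is onto.

3) The two conditions are $\fk\oplus\QQ^\bp=\QQ^n$ and $\fk^\perp\oplus\QQ^{\bp'}=\QQ^n$, which are equivalent.
\end{proof}

The \emph{mirror} $X'$ is the hypertoric stack of $(M',\chi')$ and a generic $\theta'\in M'_\QQ$. Its fixed points are the complements $\bp'$, and its other data carry primes. We use the identification \eqref{kappa} throughout. By the lemma, $\bK$ is disconnected exactly when $\bK'$ acts with a nontrivial kernel.

\subsection{Attracting sets}

Put $\sigma=-\theta'$ and $\sigma'=-\theta$. As $M'_\QQ=\QQ^n/\fk$, we can view $\sigma$ as a rational cocharacter acting on the coarse space of $X$. Let $\sigma^\bq\in\QQ^\bq$ be its lift, and put
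\[
\bq^\pm:=\{i\in\bq\mid\pm\sigma_i^\bq>0\}=\cA_{\bq'}^\mp,\qquad
Z_\bq:=\{u_i=0\text{ for }i\in\bq^-,\ u_i^*=0\text{ for }i\in\bq^+\}\subset X .
\]
The chart $U_\bq$ shows that the attracting set of $\bq$ is $\Attr_\sigma(\bq)=Z_\bq\cap U_\bq$.

\begin{Lemma}\label{order}
The relation $\bp\in Z_\bq$ generates a partial order $\bp\preceq\bq$. For every lower set $I$ of this order, $\bigcup_{\bp\in I}\Attr_\sigma(\bp)=\bigcup_{\bp\in I}Z_\bp$. In particular this union is closed.
\end{Lemma}

\begin{proof}
We have $\bp\in Z_\bq$ if and only if $\theta_i^\bp\sigma_i^\bq>0$ for all $i\in\bq\setminus\bp$. Fix a lift $\widetilde\sigma\in\QQ^n$ of $\sigma$. Since $\theta^\bp-\theta^\bq\in\fk^\perp$,
\[
\theta^\bp\cdot\widetilde\sigma-\theta^\bq\cdot\widetilde\sigma=(\theta^\bp-\theta^\bq)\cdot\sigma^\bq=\sum_{i\in\bq\setminus\bp}\theta_i^\bp\sigma_i^\bq .
\]
This is positive when $\bq\ne\bp\in Z_\bq$, so the relation has no cycles. The lift $\sigma^\bq$ acts with nonnegative weights on the linear subspace defining $Z_\bq$. The coarse space of $X$ is projective over the affine quotient. Hence every point of $Z_\bq$ flows to a fixed point of $Z_\bq$, which gives the second claim.
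\end{proof}

\section{Elliptic cohomology and stable envelopes}

\subsection{Elliptic cohomology and twisted sectors}

Fix $0<|q|<1$ and a value of $\ln q$, and let $E=\CC^*/q^\ZZ$. We have
\begin{equation}\label{theta}
\vartheta(qx)=-(qx)^{-1}\vartheta(x).
\end{equation}
For $d\in\fk\otimes\RR$, let $q^d\in\bK$ be the element with $w(q^d)=q^{d(w)}$. Consider the group $\hK:=\bK\times M'$, written multiplicatively. For $m\in\ZZ^n$ and $t=(s,v)\in\hK$, put
\[
q^m:=(q^{m_\parallel},\chi'(m))\in\hK,\qquad x_i(t):=a_i\chi_i(s)q^{\bar v_i}.
\]
Then $x_i(tq^m)=q^{m_i}x_i(t)$. The map $(s,v)\mapsto\big(w\mapsto w(s)q^{\langle w,v\rangle}\big)$ induces an isomorphism
\[
\hK/q^{\ZZ^n}\cong\Hom(M,E)=\Ell_\bK(\pt).
\]
Indeed, by Lemma \ref{gale} it is a map between two extensions of $\Hom(M_\tors,\QQ/\ZZ)$ by $\bK/q^\Lambda$.

We define $\Ell_\TT(X)$ as the $\bK\times\TT$-equivariant elliptic cohomology \cite{GKV,AO} of the smooth variety $\mu^{-1}(0)^{ss}$. The fibre of $\Ell_\TT(\bp)$ over $(a,\hbar)$ is $\hO_\bp/q^{\ZZ^\bp}$, where
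\[
\hO_\bp:=\{t\in\hK\mid x_j(t)=1\text{ for }j\in\cA_\bp^+,\ \ x_j(t)=\hbar^{-1}\text{ for }j\in\cA_\bp^-\}.
\]
To choose representatives, identify $\Hom(M,\QQ/\ZZ)$ with the torsion subgroup of $\bK$. For a torsion element $g$ and any $h\in\bK$, let $b\in[0,1)^n$ be the lift of $(g(\chi_i))_i$, and put
\begin{equation}\label{gh}
P(g,h):=\big(hq^{b_\parallel},\,(g-b_\parallel,b_\perp)\big)\in\hK,\qquad\text{so that}\quad x_i(P(g,h))=a_i\chi_i(h)q^{b_i}.
\end{equation}

\begin{Lemma}\label{sectors}
Let $\Or_\bp$ be the set of $P(g,h)$ with $g\in\Gamma_\bp$ and $(h,0)\in\hO_\bp$. It has $|\Gamma_\bp|^2$ elements and is a set of representatives for $\hO_\bp/q^{\ZZ^\bp}$.
\end{Lemma}

\begin{proof}
Given $t=(s,v)\in\hO_\bp$, there is a unique $d\in\fk$ such that $b:=d+\bar v$ lies in $\QQ^\bp$. Put $h=sq^{-d}$ and $g=d+\langle\cdot,v\rangle$. Then $(h,0)\in\hO_\bp$ and $g(\chi_i)\equiv b_i$, so $g\in\Gamma_\bp$. Multiplying $t$ by $q^m$ with $m\in\ZZ^\bp$ fixes $g,h$ and adds $m$ to $b$. Exactly one such translate has $b\in[0,1)^n$, and it equals $P(g,h)$. The possible $h$ form a $\Gamma_\bp$-torsor.
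\end{proof}

Let $X^g$ be the component of the inertia stack labelled by $g$. A $K$-theory class on $X^g$ restricts at $\bp$ to a representation of the stabilizer in $\bK\times\TT$. Its \emph{value at} $P(g,h)\in\Or_\bp$ is the trace of $(h,a,\hbar)$.

The points of $\Or_\bp$ depend on roots of $a$ and $\hbar$. So \emph{meromorphic} will mean meromorphic in $\ln a_i,\ln z_i,\ln\hbar$. We call the parameters \emph{generic} if $\ln|q|$, $\ln|\hbar|$, $\ln|a_i|$, $\ln|z_i|$ are linearly independent over $\QQ$. Generic parameters are dense, and they satisfy
\begin{equation}\label{nonres}
x_i(P)\notin q^\ZZ\cup\hbar^{-1}q^\ZZ\qquad(P\in\Or_\bp,\ i\in\bp).
\end{equation}
In particular the $N$ points of $\bigsqcup_\bp\Or_\bp$ are then distinct modulo $q^{\ZZ^n}$.

\subsection{Duality interface}\label{sec-interface}

For $t=(s,v)\in\hK$ and $t'=(s',w)\in\hK'=\bK'\times M$, define
\[
\epsilon(t,t'):=w(s)\,v(s'),\qquad\fm(t,t'):=\epsilon(t,t')\prod_{i=1}^n\vartheta\big(x_i(t)x_i'(t')\big).
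\]
The function $\epsilon$ is a bicharacter. In multi-index notation, the definitions give
\begin{equation}\label{eps}
\epsilon(q^m,t')=(x'(t')/a')^m,\qquad\epsilon(t,q^m)=(x(t)/a)^m .
\end{equation}

\begin{Lemma}\label{fourier}
We have $|\Gamma_\bq|=|\Gamma_{\bq'}|$. The square matrix $(\epsilon(R,Q))$, with $R\in\Or_\bq$ and $Q\in\Or_{\bq'}$, is invertible, and its inverse has entries $|\Gamma_\bq|^{-2}\epsilon(R,Q)^{-1}$.
\end{Lemma}

\begin{proof}
The set $\hO_\bq$ is a coset of $G=\{t\mid x_j(t)=a_j\text{ for }j\in\bq'\}$. Define $G'\subset\hK'$ in the same way. By \eqref{eps}, $\epsilon$ descends to a pairing of the finite groups $G/q^{\ZZ^\bq}$ and $G'/q^{\ZZ^{\bq'}}$. By orthogonality of characters, it suffices to prove that this pairing is perfect.

Suppose that $t=(s,v)\in G$ pairs trivially with $G'$. Since $G'\supset\Gamma_{\bq'}\times\{0\}$, the character $v$ is trivial on $\Gamma_{\bq'}$. So $v=\chi'(m)$ with $m\in\ZZ^\bq$, and after dividing $t$ by $q^m$ we may assume $v=0$. Every $w\in M$ is the second coordinate of an element of $G'$, because $\bK'\to(\CC^*)^\bq$ is onto. Hence $s=1$. The other side is symmetric.
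\end{proof}

The elliptic Euler class of the bundle whose section cuts out $Z_\bq$ is
\[
\Theta_\bq:=\prod_{i\in\bq^-}\vartheta(x_i)\prod_{i\in\bq^+}\vartheta(\hbar^{-1}x_i^{-1}).
\]
Let $Q\in\hO_{\bq'}$. Then $x_i'(Q)$ equals $1$ for $i\in\bq^-$ and $\hbar/q$ for $i\in\bq^+$. Since $\vartheta(x/q)=\vartheta(1/x)$, we get
\begin{equation}\label{mQ}
\fm(t,Q)=\epsilon(t,Q)\,\Theta_\bq(t)\prod_{j\in\bq'}\vartheta\big(x_j(t)x_j'(Q)\big),\qquad
\fm(R,Q)=\epsilon(R,Q)\,\Theta_\bq(R)\,\Theta_{\bq'}(Q)
\end{equation}
for $t\in\hK$ and $R\in\hO_\bq$.

\subsection{Elliptic stable envelopes}

Consider $\Ell_\TT(X)\times_{\Ell_\TT(\pt)}\Ell_\TT(\bq)$. It maps to the space of triples $(a,t,R)$ with $t\in\hK$ and $R\in\hO_\bq$, taken modulo the shifts
\begin{equation}\label{deck}
(a,t,R)\mapsto(aq^l,tq^m,Rq^{m'}),\qquad l,m,m'\in\ZZ^n,\quad l+m'\in\ZZ^\bq .
\end{equation}
We keep $\hbar$ and the elliptic K\"ahler parameters $a_i'$ in $\CC^*$, and allow poles in these variables only. Let $\mathcal T(\bq)$ be the pull-back of the line bundle whose sections transform under \eqref{deck} like
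\begin{equation}\label{bundle}
\Theta_\bq(R)\prod_{i=1}^n\frac{\vartheta(a_i'x_i(t))}{\vartheta(a_i'x_i(R))}.
\end{equation}
For smooth $X$ this is the line bundle of \cite{AO}, with the polarization $\sum_ix_i-k$.

\begin{Theorem}\label{stab}
There is a unique section $\Stab_\sigma$ of $\mathcal T(\bq)$ such that
\begin{enumerate}[(i)]
\item it is supported on $\bigcup_{\bp\preceq\bq}\Attr_\sigma(\bp)$;
\item $\Stab_\sigma(R)|_P=\delta_{P,R}\,\Theta_\bq(R)$ for $P,R\in\Or_\bq$.
\end{enumerate}
It is given by
\begin{equation}\label{stab-formula}
\Stab_\sigma(R)|_t=\frac{\Theta_\bq(R)}{|\Gamma_\bq|^2}\sum_{Q\in\Or_{\bq'}}\frac{\fm(t,Q)}{\fm(R,Q)}
=\frac1{|\Gamma_\bq|^2}\sum_{Q\in\Or_{\bq'}}\frac{\fm(t,Q)}{\epsilon(R,Q)\Theta_{\bq'}(Q)} .
\end{equation}
\end{Theorem}

\begin{proof}
By \eqref{theta} and \eqref{eps}, the shift $(a,t)\mapsto(aq^l,tq^m)$ multiplies $\fm(t,Q)/\prod_i\vartheta(a_i'x_i(t))$ by $(x'(Q)/a')^{-l}$. This factor does not depend on $m$, so \eqref{stab-formula} transforms like \eqref{bundle}. Its only poles come from $\Theta_{\bq'}(Q)$, which depends on $a'$ and $\hbar$ alone. By \eqref{mQ} it is divisible by $\Theta_\bq(t)$, hence supported on $Z_\bq$. This gives (i). Property (ii) follows from \eqref{mQ} and Lemma \ref{fourier}.

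For uniqueness, let $S$ be the difference of two solutions. Suppose that $S$ is supported on the attracting sets of a nonempty lower set $I$, and let $\bp\in I$ be maximal. Remove from $X$ the attracting sets of $I\setminus\{\bp\}$. By Lemma \ref{order} the remainder is open, and $\Attr_\sigma(\bp)$ is a closed smooth substack of it that retracts onto $\bp$. By the Thom isomorphism, $S$ is locally a push-forward from $\Attr_\sigma(\bp)$ there. Therefore $F:=S|_\bp/\Theta_\bp$ is a holomorphic function of $(a,P,R)$, where $P\in\hO_\bp$ and $R\in\hO_\bq$. If $F=0$, then $\bp$ can be removed from $I$. By induction it suffices to show that $F=0$.

For $\bp=\bq$ this is (ii). Otherwise choose $j\in\bq\setminus\bp$, and a nonzero $d\in\Lambda$ whose coordinates in $\bp'\setminus\{j\}$ vanish. Put $l=-d_je_j$. Then $l\in\ZZ^\bq$ and $l+d\in\ZZ^\bp$, so $f(y):=F(ay^l,Py^d,R)$ is a holomorphic function on $\CC^*$. By \eqref{bundle},
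\[
f(qy)=(a')^{-d}(\hbar/q)^e f(y)\qquad\text{for some }e\in\ZZ .
\]
For generic $a',\hbar$ the multiplier is not in $q^\ZZ$. So every Laurent coefficient of $f$ vanishes.
\end{proof}

The function $\fm$ is symmetric in $X$ and $X'$. Inverting \eqref{stab-formula} on each side by Lemma \ref{fourier} gives the mirror symmetry of stable envelopes.

\begin{Corollary}\label{stab-dual}
For $P\in\Or_\bp$ and $Q\in\Or_{\bq'}$,
\[
\fm(P,Q)=\Theta_{\bq'}(Q)\sum_{R\in\Or_\bq}\Stab_\sigma(R)|_P\;\epsilon(R,Q)
=\Theta_\bp(P)\sum_{R'\in\Or_{\bp'}}\epsilon(P,R')\,\Stab'_{\sigma'}(R')|_Q .
\]
\end{Corollary}

\section{Vertex functions and $q$-difference equations}

\subsection{Quasimaps and bare vertex}

For $w\in M$ and $v\in M'$, let $\tau_{w,v}$ be the function on $\hK$ given by $\tau_{w,v}(s,v_1)=\delta_{v,v_1}w(s)$. Let $\cD$ be the $\CC$-span of these functions. We call its elements \emph{line operators}. The usual descendents are the combinations of the $\tau_{w,0}$.

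Fix $v\in M'$ and a degree $d\in\fk$. Let $\mathcal C=[\PP^1/\mu_r]$, with $r$ sufficiently divisible. Let $p_1,p_2$ be the divisors $0,\infty$ pulled back from the coarse space, whose tangent weight at $0$ is $q$. Define a principal $\bK$-bundle $\cP$ on $\mathcal C$ by its associated line bundles
\[
\cP^w=\cO\big(-\alpha p_1+(d(w)+\alpha)p_2\big),\qquad\alpha\in\QQ\text{ any lift of }\langle w,v\rangle .
\]
Its monodromy at $p_2$ is $g=d+\langle\cdot,v\rangle$. We let a cover of $\CC_q^*$ act on $\cP$, trivially on the fibre at $p_2$. Put $D=d+\bar v$ and
\[
\cL_i:=a_i\,\cP^{\chi_i}(\bar v_ip_1)\cong\cO(D_ip_2),\qquad\cW:=\bigoplus_i\big(\cL_i\oplus\hbar^{-1}\cL_i^{-1}\big).
\]

\begin{Definition}
A \emph{quasimap of degree $d$ with vortex $v$} is a section of $\cW$ which satisfies $\mu=0$ and is stable at $p_2$. We take such sections modulo $\bK$.
\end{Definition}

For $v=0$ these are the orbifold quasimaps of \cite{CCK}, nonsingular at $p_2$. Evaluation at $p_2$ is a map $\ev$ to $X^g$, induced by the linear map $H^0(\cW)\to(T^*\CC^n)^g$. The moment map of a section is constant on $\mathcal C$, so the equation $\mu=0$ is pulled back along this map. The remaining obstruction space is $H^1(\cW)$. Hence
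\begin{equation}\label{push}
\ev_*\cO_\vir=S^\bullet(T_{\mathrm{rel}}^\vee),\qquad T_{\mathrm{rel}}:=H^0(\cW)-H^1(\cW)-(T^*\CC^n)^g ,
\end{equation}
in localized $K$-theory.

Write $D=m+b$ with $m\in\ZZ^n$ and $b\in[0,1)^n$, and let $x_i=a_i\chi_iq^{b_i}$ as in \eqref{gh}. The fibre of $\cL_i$ at $p_1$ has weight $x_iq^{m_i}$. A bundle $\cO(\beta p_2)$ with weight $y$ at $p_1$ has Euler characteristic $y(1-q^{-\lfloor\beta\rfloor-1})/(1-q^{-1})$. Therefore
\begin{equation}\label{Trel}
T_{\mathrm{rel}}=H-q\hbar^{-1}H^\vee+\sum_{i:\,b_i\ne0}x_i,\qquad H:=\sum_ix_i\frac{q-q^{m_i+1}}{1-q}.
\end{equation}
The last summand of $T_{\mathrm{rel}}$ depends only on $g$. Following \cite{Oko}, we twist $\cO_\vir$ by $\det(H-q\hbar^{-1}H^\vee)^{-1/2}$ and by a polarization:
\[
\widehat\cO_\vir:=\cO_\vir\otimes(\det H)^{-1}(q/\hbar)^{\rk H/2}\,q^{\mp\frac12\sum_iD_i}.
\]
The upper sign is for the polarization $\sum_ix_i-k$. The lower sign is for the opposite one, which we use on $X'$. The \emph{vertex function} with insertion $\tau_{w,v}$ is the class
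\[
\sum_{d\in\fk}\zeta^D\,\ev_*\big(\widehat\cO_\vir\otimes\cP^w|_{p_1}\big)
\]
on the inertia stack, where $\zeta_1,\dots,\zeta_n$ count degrees. We extend it linearly to $\tau\in\cD$. Put
\[
(y)_l:=\frac{\phi(y)}{\phi(q^ly)}\quad(l\in\ZZ),\qquad[x]_m:=\prod_{i=1}^n\frac{(\hbar x_i)_{m_i}}{(qx_i)_{m_i}}\quad(m\in\ZZ^n).
\]

\begin{Proposition}\label{vertex}
Let $z_i=-q^{(1\mp1)/2}\hbar^{-1/2}\zeta_i$. The value of the vertex function at $P=P(g,h)\in\Or_\bp$ is $V^{(\tau)}(P)\prod_{b_i\ne0}(q^{\mp1/2}\zeta_i)^{b_i}(1-x_i(P)^{-1})^{-1}$, where
\begin{equation}\label{V}
V^{(\tau)}(t):=\sum_{m\in\ZZ^n}z^m\,[x(t)]_m\,\tau(tq^m).
\end{equation}
\end{Proposition}

\begin{proof}
For $D=m+b$ we have $Pq^m=(hq^{D_\parallel},(g-D_\parallel,D_\perp))$. So the degrees $d$ with monodromy $g$ correspond bijectively to the $m$ with $Pq^m\in\bK\times\{v\}$. For these, $\cP^w|_{p_1}$ has value $w(h)q^{d(w)}=\tau_{w,v}(Pq^m)$. Now use \eqref{push}, \eqref{Trel} and the identity $S^\bullet(H^\vee-\hbar q^{-1}H)=(-1)^{\rk H}\det H\cdot[x]_m$.
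\end{proof}

\begin{Remark}\label{conventions}
The product over $b_i\ne0$ is independent of $\tau$ and of the degree, and is $1$ on the untwisted sector. We omit it and call \eqref{V} the vertex function. In the notation of \cite{SZ}, $z=z_\sharp$ and $z'=(q/\hbar')z'_\sharp$, so \eqref{kappa} is their $\kappa_{\mathrm{vtx}}$. The computation did not use stability. Thus \eqref{V}, for arbitrary $t$, is the vertex function of the Artin stack $\fX$.
\end{Remark}

\subsection{Convergence}\label{sec-conv}

Let $\sD(t):=\prod_i\phi(qx_i)\phi(q/\hbar x_i)$. For $l\ge0$ we have
\[
\frac{(\hbar y)_{-l}}{(qy)_{-l}}=(q/\hbar)^l\frac{(1/y)_l}{(q/\hbar y)_l}.
\]
Hence $\sD\cdot[x]_m$ is holomorphic in $(x,\hbar)$. For $\tau=\tau_{w,v}$ we get
\begin{equation}\label{bound}
\big|\sD(t)\,z^m[x(t)]_m\,\tau(tq^m)\big|\le C\prod_i|z_iq^{\bar w_i}|^{m_i}\,|q/\hbar|^{\max(-m_i,0)},
\end{equation}
with $C$ independent of $m$ and locally uniform in $(t,a,\hbar)$. So $\sD\,V^{(\tau)}$ converges for all $t$ when
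\begin{equation}\label{annulus}
|q/\hbar|<|z_iq^{\bar w_i}|<1\qquad(1\le i\le n).
\end{equation}

At $P\in\Or_\bp$, the factor $[x(P)]_m$ vanishes unless
\begin{equation}\label{signs}
\pm m_j\ge0\qquad\text{for all }j\in\cA_\bp^\pm .
\end{equation}
For generic parameters it is finite and nonzero under this condition, and $\sD(P)\ne0$, by \eqref{nonres}.

Fix an integral lift $\widetilde\theta$ of a positive multiple of $\theta$. Consider the $m$ that satisfy \eqref{signs} and $Pq^m\in\bK\times\{v\}$. They lie in one coset of $\Lambda$. On that coset $m$ is an affine function of $(m_j)_{j\in\bp'}$, and $\widetilde\theta\cdot m$ is a positive multiple of $\theta^\bp\cdot m$ plus a constant. So these $m$ satisfy
\begin{equation}\label{proper}
\widetilde\theta\cdot m\ge c_1|m|-c_2,\qquad c_1>0 .
\end{equation}
Let $\Omega_{\tau,P}$ be the interior of the set of $(z,\hbar)$ for which the right side of \eqref{bound} is summable over these $m$. It is logarithmically convex and contains \eqref{annulus}. The function $V^{(\tau)}(P)$ is meromorphic on it, for all $a$. By \eqref{proper}, the shift $z\mapsto zq^{\widetilde\theta}$ maps $\Omega_{\tau,P}$ into itself, and a high power of this shift moves any compact set into $\Omega_{\tau,P}$.

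\subsection{$q$-difference equations}

Let $\FF=\CC(a,z,\hbar)$ and $\cD_\FF=\FF\otimes\cD$. Put $(T_i\tau)(t)=\tau(tq^{e_i})$. Then
\begin{equation}\label{xT}
x_i\tau_{w,v}=a_iq^{\bar v_i}\tau_{w+\chi_i,v},\qquad T_i\tau_{w,v}=q^{\bar w_i}\tau_{w,v-\chi_i'} .
\end{equation}
Define
\[
\nabla_i:=(1-x_i)-z_i(1-\hbar x_i)T_i,\qquad\cM:=\cD_\FF\Big/\sum_i\nabla_i\cD_\FF .
\]
Let $Z_i$ be the shift $z_i\mapsto qz_i$ of coefficients followed by $x_i$. Let $A_i$ be the shift $a_i\mapsto qa_i$ of coefficients followed by $T_i^{-1}$. These operators commute with each other and with every $\nabla_j$, so they make $\cM$ a $q$-difference module. By \eqref{V}, $V^{(Z_i\tau)}$ is $x_i$ times the shift of $V^{(\tau)}$ in $z_i$, and $V^{(A_i\tau)}$ is the shift of $V^{(\tau)}$ by $(a,t)\mapsto(aq^{e_i},tq^{-e_i})$.

\begin{Theorem}\label{module}
\begin{enumerate}[1)]
\item Each $V^{(\tau)}(P)$ continues meromorphically to all $a,z,\hbar$, and depends only on the class of $\tau$ in $\cM$.
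\item We have $\dim_\FF\cM=N$. For a basis $\tau_1,\dots,\tau_N$ of $\cM$, the matrix $(V^{(\tau_e)}(P))$ has nonzero determinant.
\end{enumerate}
In particular, the $\nabla_i$ generate all $\FF$-linear relations among the vertex functions.
\end{Theorem}

\begin{proof}
1) We have $(1-q^{m_i+1}x_i)[x]_{m+e_i}=(1-\hbar q^{m_i}x_i)[x]_m$. Shifting the summation index in \eqref{V} gives $V^{(\nabla_i\tau)}=0$.

By Proposition \ref{upper}, $\dim\cM\le N$. Choose a basis $(\tau_e)$ of $\cM$ among the $\tau_{w,v}$, and let $\tau$ be another $\tau_{w,v}$. For $l=\nu\widetilde\theta$ with $\nu\in\ZZ_{\ge0}$, write $x^{-l}\tau=\sum_ef_e\tau_e$ in $\cM$, with $f_e\in\FF$. On a nonempty open set all the series involved converge, and there
\[
V^{(\tau)}(P)=x(P)^l\Big(\sum_ef_e\,V^{(\tau_e)}(P)\Big)\Big|_{z\mapsto zq^l}.
\]
The right side is meromorphic on $q^{-l}\bigcap_e\Omega_{\tau_e,P}$. These domains increase with $\nu$ and exhaust the parameter space. They and $\Omega_{\tau,P}$ are convex in logarithmic coordinates. So the resulting functions agree with each other, and with the series on all of $\Omega_{\tau,P}$.

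2) It suffices to find $N$ line operators with nonzero determinant. Fix generic $a,\hbar$. Let $\Sigma\subset M'$ be a finite set containing the second coordinates of all the points $P$. Choose $\ell\in\RR^n$ close to $\widetilde\theta$, with $\QQ$-independent coordinates. For each $P$, consider the $m$ that satisfy \eqref{signs} and $Pq^m\in\bK\times\Sigma$. By \eqref{proper}, $\ell\cdot m$ has a unique minimum among them, at some $m_P$.

The $N$ points $Pq^{m_P}$ of the affine variety $\bK\times\Sigma$ are distinct. So there are $\tau_R\in\cD$, supported on $\bK\times\Sigma$, with $\tau_R(Pq^{m_P})=\delta_{R,P}$. The determinant of $(V^{(\tau_R)}(P))$ is a convergent Laurent series in $z$. Its lowest term with respect to $\ell$ is $\prod_Pz^{m_P}[x(P)]_{m_P}\ne0$.
\end{proof}

\section{3d mirror symmetry for hypertoric stacks}

\subsection{Mirror symmetry for $q$-difference equations}

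Let $\bK_c\subset\bK$ be the maximal compact subgroup, with Haar measure $ds$ of mass one. The \emph{Fourier transform} of $\tau\in\cD$ is
\[
\widehat\tau(t'):=\sum_{v\in M'}\int_{\bK_c}\tau(s,v)\,\epsilon\big((s,v),t'\big)\,ds .
\]
It sends $\tau_{w,v}$ to $\tau'_{v,-w}$, so it is a bijection $\cD\to\cD'$.

\begin{Proposition}\label{module-dual}
The Fourier transform induces an isomorphism $\cM\cong\cM'$, which takes $Z_i$ to $a_i(A_i')^{-1}$ and $A_i$ to $z_iZ_i'$.
\end{Proposition}

\begin{proof}
By \eqref{xT}, the transform takes $x_i$ to $a_iT_i'$ and $T_i$ to $a_i'/x_i'$. By \eqref{kappa}, it therefore takes $\nabla_i$ to
\[
1-a_iT_i'-(1-\hbar a_iT_i')\circ(x_i')^{-1}=-\nabla_i'\circ(x_i')^{-1},
\]
which has the same image as $\nabla_i'$. The claims about $Z_i$ and $A_i$ follow from their definitions.
\end{proof}

\subsection{Mirror symmetry for vertex functions}

Put $c:=\phi(q)\phi(\hbar)$ and $\gamma(y):=\big(\phi(\hbar y)\phi(1/y)\big)^{-1}$. Note that $\sD'=\prod_i\phi(qx_i')\phi(\hbar/x_i')$.

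\begin{Theorem}\label{main}
For every $\tau\in\cD$, the following hold after meromorphic continuation.
\begin{enumerate}[1)]
\item For every $t'\in\hK'$,
\begin{equation}\label{offshell}
\sD'(t')\,V'^{(\widehat\tau)}(t')=c^{n-k}\sum_\bp\frac1{|\Gamma_\bp|}\sum_{P\in\Or_\bp}\fm(P,t')\prod_{i\in\bp}\gamma(x_i(P))\cdot V^{(\tau)}(P).
\end{equation}
\item For every fixed point $\bq'$ of $X'$ and every $Q\in\Or_{\bq'}$,
\[
V'^{(\widehat\tau)}(Q)=\sum_\bp\sum_{P\in\Or_\bp}\fP_{Q,P}\,V^{(\tau)}(P),
\]
with $\fP$ given by \eqref{P}.
\end{enumerate}
The matrix $\fP$ is invertible. It is the only meromorphic matrix that satisfies 2) for all $\tau$.
\end{Theorem}

Part 1) does not involve $\theta'$. It computes the vertex function of the Artin stack $\fX'$, and hence that of every semistable locus in $\fX'$, generic or not.

By linearity we may take $\tau=\tau_{w,v}$. We first work in the region
\begin{equation}\label{U}
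|q/\hbar|<|z_iq^{\bar w_i}|<1,\qquad 1<|a_iq^{\bar v_i}|<|\hbar|^{-1}\qquad(1\le i\le n).
\end{equation}
It is open, and nonempty since we may take $|q|<|\hbar|<1$. The first condition is \eqref{annulus} for $\tau$, and the second is \eqref{annulus} for $\widehat\tau$ on $X'$. The next two lemmas evaluate the integral
\[
\cI(t'):=\int_{\bK_c}(\tau F)(s,v)\,ds,\qquad F(t):=\fm(t,t')\prod_{i=1}^n\gamma(x_i(t)).
\]

\begin{Lemma}\label{rama}
In the region \eqref{U}, we have $c^n\,\cI(t')=\sD'(t')\,V'^{(\widehat\tau)}(t')$.
\end{Lemma}

\begin{proof}
Ramanujan's sum \cite[(5.2.1)]{GR} states that, for $|B/A|<|y|<1$,
\[
\sum_{l\in\ZZ}\frac{(A)_l}{(B)_l}y^l=\frac{\phi(q)\phi(B/A)\phi(Ay)\phi(q/Ay)}{\phi(B)\phi(q/A)\phi(y)\phi(B/Ay)} .
\]
Take $A=\hbar'x_i'$, $B=qx_i'$ and $y=\hbar x_i$. For $1<|x_i|<|\hbar|^{-1}$ we obtain
\[
c\,\vartheta(x_ix_i')\,\gamma(x_i)=\phi(qx_i')\phi(\hbar/x_i')\sum_{l\in\ZZ}\frac{(\hbar'x_i')_l}{(qx_i')_l}(\hbar x_i)^l .
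\]
Both sides are holomorphic in $x_i'\in\CC^*$. By \eqref{U}, the series converges uniformly on the contour. Multiply these identities over $i$, and then by $\epsilon(t,t')$. By \eqref{eps} and \eqref{kappa}, $(\hbar x)^m\epsilon(t,t')=(z')^m\epsilon(t,t'q^m)$. Hence
\[
c^nF(t)=\sD'(t')\sum_{m\in\ZZ^n}(z')^m\,[x'(t')]'_m\,\epsilon(t,t'q^m).
\]
Integration against $\tau$ replaces $\epsilon(t,t'q^m)$ by $\widehat\tau(t'q^m)$.
\end{proof}

For the second evaluation we use the Lawrence--Varchenko formula \cite{Law,Var}. Let $\Delta\subset\RR^k$ be a simple polytope of dimension $k$, and let $\theta$ be a linear function which is nonconstant on every edge. The $k$ facet hyperplanes through a vertex $\nu$ cut $\RR^k$ into $2^k$ orthants. Let $C_\nu$ be the orthant on which $\theta$ is bounded above. Let $\sgn(\Delta,\nu)=(-1)^e$, where $e$ of these hyperplanes separate $\Delta$ from $C_\nu$. Then, away from the facet hyperplanes, the indicator functions satisfy
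\begin{equation}\label{LV}
1_\Delta=\sum_\nu\sgn(\Delta,\nu)\,1_{C_\nu}.
\end{equation}

\begin{Lemma}\label{residue}
For generic parameters in the region \eqref{U},
\[
c^k\,\cI(t')=\sum_\bp\frac1{|\Gamma_\bp|}\sum_{P\in\Or_\bp}\fm(P,t')\prod_{i\in\bp}\gamma(x_i(P))\cdot V^{(\tau)}(P).
\]
\end{Lemma}

\begin{proof}
By \eqref{theta} and \eqref{eps}, $\fm(tq^{e_i},t')=-z_i(qx_i)^{-1}\fm(t,t')$. Also $\gamma(qy)/\gamma(y)=-qy(1-\hbar y)/(1-qy)$. Therefore
\begin{equation}\label{Fshift}
F(tq^m)=z^m\,[x(t)]_m\,F(t).
\end{equation}
If $k=0$, the integral is an average over $\bK=\Gamma_\bp$, and the lemma follows from \eqref{Fshift} and Lemma \ref{sectors}. Assume $k>0$.

\textbf{Step 1}: \emph{moving the contour.} For $\xi\in\fk\otimes\RR$, put $I(\xi)=\int_{\bK_c}(\tau F)(sq^\xi,v)\,ds$. On this contour $|x_i|=|a_i||q|^{\bar v_i+\xi_i}$. Consider the hyperplanes in $\fk\otimes\RR$ on which some $|x_i|$ takes a value in $|q|^\ZZ\cup|\hbar|^{-1}|q|^\ZZ$. This arrangement is locally finite and $\Lambda$-periodic, and its chambers are bounded.

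Hyperplanes through a common point have linearly independent normals. Otherwise a nontrivial rational combination of the $\ln|a_i|$ would lie in $\QQ\ln|q|+\QQ\ln|\hbar|$. So the chambers are simple polytopes, and the hyperplanes through a vertex are indexed by $\bp'$ for some cobasis $\bp$. By genericity, $0$ lies on no hyperplane.

By Cauchy's theorem, $I$ takes a constant value $I(\Delta)$ on each chamber $\Delta$. By \eqref{Fshift}, \eqref{bound} and \eqref{U}, $I(\Delta+d)$ decays exponentially in $d\in\Lambda$. There are finitely many chambers modulo $\Lambda$, so $\sum_\Delta|I(\Delta)|<\infty$.

\textbf{Step 2}: \emph{localizing at vertices.} At a vertex $\nu$ of type $\bp$, use the coordinates $(\xi_j)_{j\in\bp'}$. In them, $\theta(\xi)=\sum_j\theta_j^\bp\xi_j$, and all coefficients are nonzero. So \eqref{LV} applies to every chamber, and $C_\nu$ depends only on $\nu$. We have $0\in C_\nu$ if and only if $\pm\nu_j>0$ for all $j\in\cA_\bp^\pm$. Evaluate \eqref{LV} at $0$, multiply by $I(\Delta)$, and sum over $\Delta$. By absolute convergence,
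\begin{equation}\label{sumJ}
\cI(t')=I(0)=\sum_{\nu:\ 0\in C_\nu}J(\nu),\qquad J(\nu):=\sum_{\Delta\ni\nu}\sgn(\Delta,\nu)\,I(\Delta).
\end{equation}

\textbf{Step 3}: \emph{computing residues.} The functions $(x_j)_{j\in\bp'}$ define a covering $\bK\times\{v\}\to(\CC^*)^k$ of degree $|\Gamma_\bp|$, and $ds=|\Gamma_\bp|^{-1}\prod_j\frac{dx_j}{2\pi\sqrt{-1}\,x_j}$. The alternating sum $J(\nu)$ is an integral over the preimage of a product of boundaries of thin annuli. Thus $|\Gamma_\bp|\,J(\nu)$ is $(-1)^{|\cA_\bp^-|}$ times the sum of the iterated residues of $\tau F\prod_jdx_j/x_j$ at the points of the contour $\xi=\nu$. The sign appears because $C_\nu$ lies on the side of larger $|x_j|$ for $j\in\cA_\bp^+$, and of smaller $|x_j|$ for $j\in\cA_\bp^-$.

The poles of $\gamma$ are simple, at $q^l$ and $\hbar^{-1}q^{-l}$ for $l\ge0$. At $\xi=0$ we have $1<|x_j|<|\hbar|^{-1}$. So the condition $0\in C_\nu$ selects the first family of poles for $j\in\cA_\bp^+$, and the second for $j\in\cA_\bp^-$. By Lemma \ref{sectors}, the contributing points of type $\bp$ are exactly the points $Pq^m\in\bK\times\{v\}$ with $P\in\Or_\bp$ and $m$ satisfying \eqref{signs}. Each has a unique such expression.

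The residue of $\gamma(y)\,dy/y$ is $1/c$ at $y=1$ and $-1/c$ at $y=\hbar^{-1}$. By \eqref{Fshift}, the signed residue at $Pq^m$ is therefore
\[
c^{-k}\,\fm(P,t')\prod_{i\in\bp}\gamma(x_i(P))\cdot z^m\,[x(P)]_m\,\tau(Pq^m).
\]
Substituting in \eqref{sumJ} and summing over $m$ gives the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Lemmas \ref{rama} and \ref{residue} prove \eqref{offshell} on a dense subset of \eqref{U}. Both sides are meromorphic on \eqref{U}, so they agree there. By Theorem \ref{module} the right side is meromorphic everywhere, which proves 1).

Now take $t'=Q\in\Or_{\bq'}$. For each of the $n-k$ indices $i\in\bq$ we have $x_i'(Q)\in\{1,\hbar/q\}$, and in both cases $\phi(qx_i')\phi(\hbar/x_i')=c$. These factors of $\sD'(Q)$ cancel $c^{n-k}$, and we obtain 2).

If $\bp\notin Z_\bq$, then $\bq^-\cap\cA_\bp^+$ or $\bq^+\cap\cA_\bp^-$ is nonempty, so $\Theta_\bq(P)=0$ for $P\in\Or_\bp$. By \eqref{mQ} and Lemma \ref{order}, $\fP$ is block triangular. By \eqref{mQ} and \eqref{nonres}, each diagonal block is the matrix of Lemma \ref{fourier}, with rows and columns rescaled by nonzero functions. So $\fP$ is invertible. Uniqueness follows from Theorem \ref{module} 2).
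\end{proof}

\subsection{Wall-crossing and remarks}

The stack $X'$ does not depend on $\theta$. Applying Theorem \ref{main} twice gives the following.

\begin{Corollary}
Let $\theta_1,\theta_2$ be generic stability conditions, with vertex functions $V_1,V_2$ and matrices $\fP_1,\fP_2$. After meromorphic continuation, $V_2^{(\tau)}=\fP_2^{-1}\fP_1V_1^{(\tau)}$ for all $\tau$.
\end{Corollary}

By Corollary \ref{stab-dual}, this matrix is the elliptic $R$-matrix $(\Stab'_{-\theta_2})^{-1}\Stab'_{-\theta_1}$ of $X'$, multiplied on both sides by diagonal and Fourier matrices.

\begin{Remark}
Every entry of a diagonal block of $\fP$ is nonzero. By uniqueness, no twisted sector of $X$ can be left out of Theorem \ref{main}, even if one only wants the untwisted sector of $X'$.

Suppose that $\bK$ is a subtorus of $(\CC^*)^n$ given by a matrix $\iota$, as in \cite{SZ} but not necessarily unimodular. Then $\chi$ and $\chi'$ are onto, so the $q$-shifts of $V^{(\bone)}$ already generate $\cM$. By the Cauchy--Binet formula, $N=\det(\iota^T\iota)$.
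\end{Remark}

\begin{Remark}
The simplest example is $X=[\CC^2/\mu_r]$, with $n=1$ and $\bK=\mu_r$. The mirror group is $\CC^*$ acting with weight $r$, so $X'=B\mu_r$. For $\tau=\bone$ and $\theta'>0$, the theorem reads
\[
\sum_{m\ge0,\ m\equiv-w\ (r)}\frac{(q/\hbar)_m}{(q)_m}(\hbar a)^m=\frac1r\sum_{\omega^r=1}\omega^w\,\frac{\phi(q\omega a)}{\phi(\hbar\omega a)},\qquad w\in\ZZ/r .
\]
This can be checked directly with the $q$-binomial theorem. Here $w$ labels a twisted sector on the left and a representation of $\mu_r$ on the right.
\end{Remark}

\appendix

\section{Rank of the $q$-difference module}

The following argument adapts the Canny--Emiris construction for sparse resultants \cite{CE} to $q$-difference operators.

\begin{Proposition}\label{upper}
$\dim_\FF\cM\le N$.
\end{Proposition}

\begin{proof}
Let $L=M\oplus M'$. For $\lambda=(w,v)\in L$, write $\tau_\lambda=\tau_{w,v}$ and $\bar\lambda=\bar w+\bar v$. The map $\lambda\mapsto\bar\lambda$ has finite kernel, and its image is a full lattice in $\RR^n$. Choose $\QQ$-independent real numbers $\alpha_i,\beta_i$. Let $\deg$ be the weighted degree on $\FF$ with $\deg a_i=\alpha_i$, $\deg z_i=\beta_i$, and $\deg=0$ on $\CC(\hbar)^*$.

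By \eqref{xT}, $\nabla_i\tau_\lambda$ is a combination of four terms $\tau_{\lambda+\pi}$. The \emph{corners} $\pi$ are $0$, $\chi_i$, $-\chi_i'$, $\chi_i-\chi_i'$, and we regard them as distinct even if some coincide in $L$. The coefficients have degrees $\omega(\pi)=0,\ \alpha_i,\ \beta_i,\ \alpha_i+\beta_i$. Let $\Pi_i$ be the convex hull of the four points $\bar\pi$.

Fix $\rho>0$ and a small generic $\eta\in\RR^n$. Define convex functions on $\RR^n$ by
\begin{align*}
f_i(\xi)&=\max_\pi\big(\xi\cdot\bar\pi+\omega(\pi)\big)=\max(0,\xi\cdot\bar\chi_i+\alpha_i)+\max(0,-\xi\cdot\bar\chi_i'+\beta_i),\\
f(\xi)&=\rho\sqrt{1+|\xi|^2}+\eta\cdot\xi+\sum_if_i(\xi).
\end{align*}
Let $L_\rho$ be the finite set of $\lambda$ with $\bar\lambda\in\eta+B_\rho+\sum_i\Pi_i$, where $B_\rho$ is the open ball of radius $\rho$. For $\lambda\in L_\rho$, the strictly concave function $\xi\cdot\bar\lambda-f(\xi)$ tends to $-\infty$ at infinity. So it attains its maximum $\psi(\lambda)$ at a unique point $\xi_\lambda$, and $\bar\lambda$ lies in the subdifferential $\partial f(\xi_\lambda)$. Call $\lambda$ \emph{mixed} if, for every $i$, at least two corners attain the maximum in $f_i(\xi_\lambda)$.

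\emph{There are at most $N$ mixed elements.} If $\lambda$ is mixed, the sets
\[
J=\{i\mid\xi_\lambda\cdot\bar\chi_i=-\alpha_i\},\qquad J'=\{i\mid\xi_\lambda\cdot\bar\chi_i'=\beta_i\}
\]
cover $\{1,\dots,n\}$. By the choice of $\alpha$ and $\beta$, the families $(\bar\chi_i)_{i\in J}$ in $\fk$ and $(\bar\chi_i')_{i\in J'}$ in $\fk^\perp$ are linearly independent. Hence $J'=\bp$ is a cobasis, $J=\bp'$, and $\xi_\lambda$ is determined by $\bp$. The set $\partial f(\xi_\lambda)$ is a translate of the parallelepiped spanned by the $\bar\chi_j$, $j\in\bp'$, and the $-\bar\chi_i'$, $i\in\bp$. As $\eta$ is generic, the number of $\lambda\in L$ mapping into it is
\[
|M/\chi(\ZZ^{\bp'})|\cdot|M'/\chi'(\ZZ^\bp)|=|\Gamma_\bp|\,|\Gamma_{\bp'}|=|\Gamma_\bp|^2 .
\]

\emph{The mixed elements span the image of $L_\rho$ in $\cM$.} Suppose not. Then some linear functional $\varphi$ on $\cM$ kills $\tau_\lambda$ for all mixed $\lambda$, but not for all $\lambda\in L_\rho$. Choose $\lambda\in L_\rho$ maximizing $\deg\varphi(\tau_\lambda)-\psi(\lambda)$. It is not mixed, so for some $i$ a single corner $\pi$ attains the maximum in $f_i(\xi_\lambda)$. Then $\bar\lambda-\bar\pi\in\partial(f-f_i)(\xi_\lambda)$. For any other corner $\pi_1$, it follows that $\lambda_1:=\lambda-\pi+\pi_1$ lies in $L_\rho$. Write
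\[
\xi\cdot\bar\lambda_1-f(\xi)=\big[\xi\cdot(\bar\lambda-\bar\pi)-(f-f_i)(\xi)\big]+\big[\xi\cdot\bar\pi_1-f_i(\xi)\big].
\]
The first bracket is at most $\psi(\lambda)+\omega(\pi)$, with equality only at $\xi_\lambda$. The second is at most $-\omega(\pi_1)$, and is strictly smaller at $\xi_\lambda$. Thus $\psi(\lambda_1)+\omega(\pi_1)<\psi(\lambda)+\omega(\pi)$. By the choice of $\lambda$,
\[
\deg\varphi(\tau_{\lambda_1})+\omega(\pi_1)<\deg\varphi(\tau_\lambda)+\omega(\pi).
\]
So one of the four terms of $\varphi(\nabla_i\tau_{\lambda-\pi})$ has larger degree than the other three. This contradicts $\varphi(\nabla_i\tau_{\lambda-\pi})=0$.

Every finite subset of $L$ lies in $L_\rho$ for large $\rho$, and the proposition follows.
\end{proof}

\end{document}
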